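\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\X{{\mathcal X}}
\def\s{{\mathfrak s}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\title{\uppercase{Finite orbits on doubly elliptic surfaces:
an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corvaja, Tsimerman and Zannier proved that, on a surface with two
non-isotrivial elliptic fibrations over a number field, the points having
finite orbit under the translations by two non-torsion sections lie on
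finitely many fibers. We give a short proof which relies only on textbook
facts. Such an orbit yields many torsion values of one section inside a small
disk of the base, and the product formula, applied to a single determinant,
shows that there cannot be so many.
\end{abstract}

\section{Introduction}\label{S.Int}

This note concerns the main theorem of the paper \cite{CTZ} by P.~Corvaja,
J.~Tsimerman and U.~Zannier. That theorem sharpens, for groups generated by two
fiberwise translations, results of S.~Cantat and R.~Dujardin \cite{CD} on
finite orbits of large groups of automorphisms of a surface.

\medskip

{\bf The two fibrations}. Let $\X$ be a smooth projective surface and let
$\lambda,\mu:\X\dashrightarrow\P_1$ be elliptic fibrations with zero sections,
such that $(\lambda,\mu)$ is generically finite, of degree $\delta$. We write
$\E,\F$ for the associated elliptic schemes and $E_t,F_b$ for their fibers. Both
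schemes are supposed to be non-isotrivial. We are also given non-torsion
sections $\sigma$ of $\E$ and $\tau$ of $\F$, and everything is defined over a
number field $K\subset\C$.

\medskip

{\bf The orbits}. Translation by $\sigma$ along the curves $E_t$, and by $\tau$
along the curves $F_b$, gives birational maps $\tilde\sigma,\tilde\tau$ of $\X$,
which need not be regular. For $p\in\X(\C)$ put
$$
O(p)=\{\tilde\sigma^j\tilde\tau^r(p):\ j,r\ge0,\ \
\tilde\sigma^j\tilde\tau^r\hbox{ is defined at }p\}.
$$
The following is Theorem 1.1 of \cite{CTZ}.

\begin{theorem}\label{T.main}
There are finitely many fibers $F_b$ such that $O(p)$ is infinite for every
$p\in\X(\C)$ outside their union.
\end{theorem}

{\bf Earlier proofs}. The proof in \cite{CTZ} combines Silverman's height bound,
David's lower bound for the degree of torsion points and the Pila--Wilkie
theorem in families. It then disposes of the algebraic part by a theorem of
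Andr\'e in one case, and by monodromy and a theorem of Manin in the other.
Recently Dolce and Tropeano \cite{DT} extended the statement to abelian
fibrations of any dimension over $\C$. They deduce it from the relative
Manin--Mumford theorem of Gao and Habegger \cite{GH}. For products of elliptic
schemes, which is the case relevant to surfaces, that theorem was also proved
over $\overline\Q$ by K\"uhne \cite{K}, using equidistribution in families,
Andr\'e's theorem and mixed Ax--Schanuel.

\medskip

{\bf Aim}. We prove Theorem \ref{T.main} without assuming any of these results.
We use the basic properties of Weil heights, the positivity of the canonical
height over a function field, the Weierstrass functions and elementary complex
analysis. We do not treat the other theorems of \cite{CTZ}, nor the
generalizations in \cite{DT}.

\subsection{Torsion values in small disks}

Fix a non-empty Zariski-open subset $U$ of the affine line, defined over $K$,
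above which $\E$ is given by a smooth Weierstrass equation
\begin{equation}\label{E.weier}
y^2=x^3+\alpha(t)x+\beta(t),\qquad \alpha,\beta\in K[t],
\end{equation}
and let
$$
T=\{t\in U(\C):\ \sigma(t)\hbox{ has finite order on }E_t\}.
$$
As $\sigma$ is not torsion, each order occurs for only finitely many $t$, and
these $t$ are algebraic. Let $D(a,\eps)$ denote the closed disk $|t-a|\le\eps$.
The arithmetical half of the proof says that, on average over conjugates, the
proportion of a large subset of $T$ lying in a disk is at most a constant times
the area of the disk.

\begin{theorem}\label{T.disks}
Let $\Omega\subset U(\C)$ be compact and non-empty. There is a constant $C$ with
the following property. Let $\eps>0$ be small enough, let $L$ be any finite
extension of $K$, and let $S\subset T\cap L$ be a finite set whose cardinality
exceeds a bound depending on $\eps$ but not on $L$. Then
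$$
\frac1{[L:K]}\sum_{\iota}\ \max_{a\in\Omega}\,\bigl|\iota(S)\cap D(a,\eps)\bigr|
\ \le\ C\eps^2|S|,
$$
where $\iota$ runs through the $K$-embeddings of $L$ in $\C$.
\end{theorem}

The geometrical half runs as follows. If $O(p)$ is finite, then $\lambda$ maps a
coset of a finite subgroup of some $F_b$ into $T$, apart from boundedly many
points. Since $\F$ is not isotrivial, $\lambda|_{F_b}$ has in general a critical
point above $U$. If the coset is large and well spread on $F_b$, a proportion
$\gg\eps$ of it lies within $\sqrt\eps$ of the critical point, and is mapped
into a disk of radius about $\eps$. If it is not well spread, it is crowded
along a few circles, and again some disk receives too many points.

\subsection{On the origin of the ideas}

(1) {\bf The reduction}. As in \cite{CTZ}, we bound the order of $\tau(b)$ by
looking at the whole coset $p+\Z\tau(b)$. Bounded height on $T$ is due to
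Silverman \cite{Sil}; it is reproved here in a few lines, by a standard argument
(compare \cite[Prop.~3.2]{Z}). Its use for keeping conjugates in a compact set
comes from Masser--Zannier \cite[Lemma 8.2]{MZ}.

(2) {\bf Equidistribution}. The closest result to Theorem \ref{T.disks} is the
theorem of DeMarco--Mavraki \cite{DM} that Galois orbits in $T$ equidistribute;
see \cite{CDMZ} for the limit measure in terms of the Betti map. Theorem
\ref{T.disks} should be regarded as a crude, one-sided version of it. Its direct
proof needs no information near the singular fibers. Equidistribution was
applied to finite orbits in \cite{CD}. The idea of contradicting a distribution
law at a point where a map fails to be immersive goes back to Ullmo \cite{U} and
Zhang \cite{Zh}.

(3) {\bf The determinant}. Vandermonde determinants written in a basis adapted
to a rational map appear in Baker--Rumely \cite{BR} and Baker \cite{B}. The
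analytic estimate is that of Laurent's interpolation determinants \cite{L}.
Multiplying by $n$ to increase degrees while heights stay small is familiar from
David--Philippon \cite{DP}. What seems to be new is the combination of these
devices with the moving branch point of $\lambda|_{F_b}$.

\section{Proofs}

We may suppose that $\lambda,\mu$ are morphisms. Indeed, their finitely many
base points may be ignored in Theorem \ref{T.main}. Let $\pi:\X'\to\X$ resolve
them by blow-ups, and let $p'$ lie above a point $p$ which is not a base point.
Then $\pi(O(p'))\subset O(p)$, and $\pi$ contracts no curve of genus one. So if
$O(p)$ is finite, $O(p')$ meets each smooth fiber of either fibration in a
finite set, and this is all that we shall use.

We choose an open set $V$ for $\F$ in the same way as $U$ was chosen for $\E$.
Thus $\tilde\sigma$ is an automorphism of $\lambda^{-1}(U)$ and $\tilde\tau$ is
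an automorphism of $\mu^{-1}(V)$. We write $h$ for the absolute logarithmic Weil
height on $\P_1(\overline\Q)$. The positive constants $c_1,c_2,\ldots$, and those
implied by $\ll$ and $O(\cdot)$, depend only on these data and on the compact
sets under consideration.

For $n\ge1$ let $f_n=x(n\sigma)\in K(t)$ be the abscissa of $n\sigma$ in the
model \eqref{E.weier}.

\begin{lemma}\label{L.heights}
{\rm (i)} For large $n$ we have $\deg f_n\gg n^2$.

{\rm (ii)} We have $h(t)\ll1$ and $h(f_n(t))\ll1$, uniformly for $t\in T$ and
$n\ge1$.
\end{lemma}

\begin{proof}
The canonical height $\hat h$ over $\overline K(t)$ satisfies
$\deg x(n\sigma)=2n^2\hat h(\sigma)+O(1)$, and on a non-constant elliptic curve
it is positive at non-torsion points \cite[Thm.~III.4.3]{S2}. This is (i).

Duplication acts on $x=(X:Z)$ through two quartic forms with coefficients in
$\Z[\alpha,\beta]$. Both $4(4\alpha^3+27\beta^2)X^7$ and
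$4(4\alpha^3+27\beta^2)Z^7$ are combinations of these two forms, the multipliers
being cubic forms over $\Z[\alpha,\beta]$ \cite[VIII.4.3]{S1}. Taking heights,
we get
$$
4h(x(P))\le h(x(2P))+c_1(1+h(t)),\qquad
t\in U(\overline\Q),\ P\in E_t(\overline\Q).
$$
For $t\in T$, apply this to a point $P$ of the finite group $\Z\sigma(t)$ at
which $h(x(P))$ is largest. It follows that
\begin{equation}\label{E.height}
h(f_n(t))\le c_1(1+h(t))\qquad\hbox{for all }n\ge1.
\end{equation}
Now fix $n_0$ with $\deg f_{n_0}\ge c_1+1$. Since
$h(f_{n_0}(t))=(\deg f_{n_0})h(t)+O(1)$, inequality \eqref{E.height} for $n=n_0$
bounds $h(t)$. Then \eqref{E.height} bounds all the $h(f_n(t))$.
\end{proof}

Of course the same lemma holds for $\F,\tau$. The next one supplies the critical
point.

\begin{lemma}\label{L.branch}
After removing from $V$ a finite set defined over $K$, the following holds. For
every compact $\Delta\subset V(\C)$ there is a compact $\Omega\subset U(\C)$
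such that, for all $b\in\Delta$, the map $\lambda|_{F_b}$ has a critical point
$q$ with $\lambda(q)\in\Omega$.
\end{lemma}

\begin{proof}
For $b\in V(\C)$ the map $\lambda:F_b\to\P_1$ has degree
$E_t\cdot F_b=\delta$. The fundamental group of $U(\C)$ is finitely generated,
so $U(\C)$ has only finitely many unramified covers of degree $\delta$. Hence
the curves $F_b$ on which $\lambda$ is unramified above $U$ fall into finitely
many isomorphism classes. As $j(F_b)$ is a non-constant rational function of
$b$, there are only finitely many such $b$. They form a set stable under
${\rm Aut}(\C/K)$, which we remove.

For any remaining $b_0$ there is a critical point $q_0\in F_{b_0}$ with
$\lambda(q_0)\in U$. Take local coordinates $(z,\mu)$ on $\X$ at $q_0$. The zero
of $\partial\lambda/\partial z$ at $q_0$ is isolated on $F_{b_0}$, so by
Rouch\'e's theorem it persists on nearby fibers. Thus for $b$ near $b_0$ there
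is a critical value in a fixed closed disk about $\lambda(q_0)$ contained in
$U$. Finitely many such neighbourhoods cover $\Delta$.
\end{proof}

We now prove Theorem \ref{T.main}, postponing the proof of Theorem
\ref{T.disks}, which is independent of what follows, to \S\ref{SS.disks}.

\subsection{Proof of Theorem \ref{T.main}}

Let $O(p)$ be finite, with $b=\mu(p)\in V$. The points $p+r\tau(b)$, $r\ge 0$,
lie in $O(p)$, so $G=\Z\tau(b)$ is a finite group, say of order $m$. Each value
of $m$ occurs for only finitely many $b$. It therefore suffices to reach a
contradiction when $m$ is large.

If $q\in p+G$ and $t=\lambda(q)\in U$, then the points $q+j\sigma(t)$ of $E_t$,
$j\ge0$, lie in $O(p)$, so $t\in T$. Thus
\begin{equation}\label{E.S}
S:=\lambda(p+G)\cap U\subset T,\qquad
\frac m\delta-|\P_1\setminus U|\le|S|\le m.
\end{equation}
From now on only the coset $p+G$ matters, and since $S$ is non-empty for large
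$m$ we may assume $\lambda(p)\in S$. Then $b$ and $\lambda(p)$ are algebraic,
hence so is $p$. The number field $L=K(p)$ contains $b$ and $S$.

\medskip

{\bf Choice of conjugates}. Let $U,V$ be the loci in the affine line where the
polynomials $P_U,P_V\in K[t]$ do not vanish. By Lemma \ref{L.heights}, the four
numbers
$$
\lambda(p),\quad 1/P_U(\lambda(p)),\quad b,\quad 1/P_V(b)
$$
have bounded height. For $\xi\in L$, the mean of $\log^+|\iota(\xi)|$ over the
$K$-embeddings $\iota$ is at most $[K:\Q]h(\xi)$. So, for a suitable $c_2$, each
of the four numbers has $|\iota(\xi)|>c_2$ for at most one eighth of the
$\iota$. Hence there are compact sets $\Omega\subset U(\C)$ and
$\Delta\subset V(\C)$, independent of $p$, such that at least half of the
$\iota$ satisfy
\begin{equation}\label{E.good}
\iota(\lambda(p))\in\Omega,\qquad \iota(b)\in\Delta.
\end{equation}
We enlarge $\Omega$ so that it also has the property in Lemma \ref{L.branch}.

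By means of the Weierstrass equation, we view the fibers of $\mu$ above $\Delta$
as quotients of $\C$ by their period lattices. These lattices have covolume
$\ll1$, and their non-zero vectors have length $\gg1$. For a point $q$ on such a
fiber and $z\in\C$, let $q+z$ be the translate of $q$ by the class of $z$. The
set of $q$ with $\lambda(q)\in\Omega$, $\mu(q)\in\Delta$ is compact, and
$\lambda(q+z)$ is holomorphic in $(q,z)$. So, for such $q$ and for $|z|\le c_3$,
the points $q+z$ are distinct, $\lambda(q+z)$ lies in $U$, and
\begin{equation}\label{E.taylor}
|\lambda(q+z)-\lambda(q)|\le
\begin{cases}
c_4|z|&\hbox{always},\\
c_4|z|^2&\hbox{if $q$ is critical for }\lambda|_{F_{\mu(q)}}.
\end{cases}
\end{equation}

\medskip

{\bf A crowded disk}. Let $0<\rho<\min(1,c_3/2)$, and put $\eps=2c_4\rho^2$. We
claim that, if $m$ is large in terms of $\rho$, every $\iota$ satisfying
\eqref{E.good} has
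\begin{equation}\label{E.crowd}
\max_{a\in\Omega}\,|\iota(S)\cap D(a,\eps)|\ \ge\ c_5\rho^3m,
\end{equation}
where $c_5$ does not depend on $\rho$.

All the data are defined over $K$, so while proving this we may write $p,b,G,S$
for their images under $\iota$. Let $A\ll1$ be the area of $F_b$. The inverse
image of $G$ in $\C$ is a lattice $\Gamma$ of covolume $A/m$. Let $\gamma$ be a
shortest non-zero vector of $\Gamma$. By Minkowski's theorem
$|\gamma|\le2\sqrt{A/m}$, which is at most $\rho$ for large $m$. Any translate of
$\Gamma$ is a union of translates of $\Z\gamma$, lying on equidistant parallel
lines, and the distance $s$ between consecutive lines satisfies
$$
s\,|\gamma|=A/m.
$$

\centerline{{\bf FIRST CASE}: $s\le\rho$.}

\medskip

Let $q\in F_b$ be a critical point with $\lambda(q)\in\Omega$. The $z\in\C$ with
$q+z\in p+G$ form a translate of $\Gamma$. Consider the closed square of side
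$2\rho$, centered at $0$, with one side parallel to $\gamma$. It meets at least
$\lfloor2\rho/s\rfloor\ge\rho/s$ of the lines, and on each of them it contains
at least $\lfloor2\rho/|\gamma|\rfloor\ge\rho/|\gamma|$ of these $z$. This gives
at least $\rho^2m/A$ points of $p+G$. Since $|z|^2\le2\rho^2$ on the square,
\eqref{E.taylor} shows that $\lambda$ maps them into $D(\lambda(q),\eps)$.

\medskip

\centerline{{\bf SECOND CASE}: $s>\rho$.}

\medskip

The points $p+j\gamma$, for integers $0\le j\le\rho^2/|\gamma|$, belong to
$p+G$. Their number exceeds $\rho^2/|\gamma|=\rho^2sm/A>\rho^3m/A$, and by
\eqref{E.taylor} $\lambda$ maps them into $D(\lambda(p),\eps)$.

\medskip

In both cases the images lie in $U$, hence in $S$, and at least
$\rho^3m/(A\delta)$ of them are distinct. This proves \eqref{E.crowd}.

\medskip

{\bf Conclusion}. Let $\rho$ be small enough for Theorem \ref{T.disks} to apply
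to $\eps$. For $m$ large in terms of $\rho$, that theorem together with
\eqref{E.S} and \eqref{E.crowd} gives
$$
\tfrac12c_5\rho^3m\ \le\ C\eps^2|S|\ \le\ 4Cc_4^2\rho^4m.
$$
This is false once we fix $\rho<c_5/(8Cc_4^2)$. So $m$ is bounded. \qed

\subsection{Proof of Theorem \ref{T.disks}}\label{SS.disks}

We first show that $f_n$, whose degree is of order $n^2$, is on a disk of radius
$2\eps$ a quotient of functions of logarithmic size only $O(1+n^2\eps^2)$.

\begin{lemma}\label{L.theta}
Let $\eps>0$ be small enough in terms of $\Omega$. For all $a\in\Omega$ and
$n\ge1$ we can write $f_n=u/v$, where $u,v$ are holomorphic near $D(a,2\eps)$
and satisfy on this disk
$$
e^{-R}\le\max(|u|,|v|)\le e^{R},\qquad R=c_6(1+n^2\eps^2).
$$
\end{lemma}

\begin{proof}
Cover $\Omega$ by the interiors of finitely many closed disks contained in $U$.
For small $\eps$, each $D(a,2\eps)$ lies in one of them, say $D_0$. For $t$ near
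$D_0$ we have $E_t=\C/\Lambda_t$ and $x=\wp(z;\Lambda_t)$, and we can choose a
basis of $\Lambda_t$ and an elliptic logarithm $\ell(t)$ of $\sigma(t)$ which
are holomorphic in $t$. Let $\s=\s(z;\Lambda_t)$ be the Weierstrass sigma
function, and put
$$
\Theta(z,t)=(\s^2\wp,\ \s^2)=\bigl((\s')^2-\s\s'',\ \s^2\bigr)\in\C^2.
$$
This is holomorphic in $(z,t)$, and never equal to $(0,0)$ because the zeros of
$\s$ are simple. We use the maximum norm on $\C^2$.

Let $\eta_t:\C\to\C$ be the $\R$-linear extension of the quasi-period map of
$\Lambda_t$. For $\omega\in\Lambda_t$ we have
$\s(z+\omega)=\pm e^{\eta_t(\omega)(z+\omega/2)}\s(z)$, and
$z\eta_t(\omega)-\omega\eta_t(z)$ is purely imaginary by Legendre's relation
\cite[I.5 and VI.3]{S2}. Therefore $\log\|\Theta(z,t)\|$ and $\re(z\eta_t(z))$
both increase by $\re\bigl((2z+\omega)\eta_t(\omega)\bigr)$ when $z$ is replaced
by $z+\omega$. Their difference is continuous and $\Lambda_t$-periodic, hence
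bounded on $\C\times D_0$. Taking $z=n\ell(t)$ we find, uniformly in $n$ and
$t\in D_0$,
$$
\log\|\Theta(n\ell(t),t)\|=n^2g(t)+O(1),\qquad
g(t):=\re\bigl(\ell(t)\,\eta_t(\ell(t))\bigr).
$$
The real function $g$ is smooth near $D_0$ and independent of $n$. By Taylor's
formula, $g(t)=\re g_a(t)+O(|t-a|^2)$ for a complex polynomial $g_a$ of degree
at most $1$. The pair $(u,v)=e^{-n^2g_a(t)}\,\Theta(n\ell(t),t)$ has the
required properties.
\end{proof}

Take $n=\lceil\eps^{-2}\rceil$, $f=f_n$ and $d=\deg f$. By Lemmas
\ref{L.heights} and \ref{L.theta}, for small $\eps$ we have
\begin{equation}\label{E.sizes}
1/d\ll\eps^4,\qquad R/d\ll\eps^2.
\end{equation}
Here and below, no implied constant depends on $\eps$, $S$ or $L$. By discarding
at most $2d$ points, we may assume that $S$ contains no pole of $f$ and that
$N:=|S|=dk$ for an integer $k$. This is harmless, because $2d\le\eps^2|S|$ when
$S$ is large.

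\medskip

{\bf The determinant}. Consider the $N\times N$ determinant
$$
W=\det\bigl(t^if(t)^j\bigr)\in L,
$$
whose rows are indexed by $t\in S$ and whose columns are indexed by the pairs
$(i,j)$ with $0\le i<d$, $0\le j<k$.

We have $W\neq0$. For suppose that $\sum a_{ij}t^if(t)^j$ vanishes on $S$.
Multiplying by the $(k-1)$-th power of the denominator of $f$, we obtain a
polynomial of degree at most $d-1+d(k-1)=N-1$ with $N$ zeros. So the sum
vanishes identically. But $1,t,\ldots,t^{d-1}$ is a basis of $\C(t)$ over
$\C(f)$, and $f$ is not constant, so all the $a_{ij}$ are zero.

For a place $w$ of $L$, with $|\cdot|_w$ extending a standard absolute value of
$\Q$, put
$$
H_w=\prod_{t\in S}\max(1,|t|_w)^d\,\max(1,|f(t)|_w)^k.
$$
Expanding the determinant gives
\begin{equation}\label{E.trivial}
|W|_w\le H_w\quad(w\hbox{ finite}),\qquad
|W|_w\le N!\,H_w\quad(w\hbox{ infinite}).
\end{equation}

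\medskip

{\bf The gain from a crowded disk}. Fix a $K$-embedding $\iota$, and write
$H_\iota$ for $H_w$ at the corresponding place. Let $M=M_\iota$ be the maximum
appearing in the theorem, attained at $a\in\Omega$. We claim that
\begin{equation}\label{E.gain}
|\iota(W)|\le N!\,H_\iota\cdot2^{-M(M-1)/2}\,e^{M(c_7d+2kR)}.
\end{equation}
Number the points of $\iota(S)$ as $t_1,\ldots,t_N$, with
$t_1,\ldots,t_M\in D(a,\eps)$. As $f\in K(t)$, we have
$\iota(W)=\pm\det(t_l^if(t_l)^j)$. With $u,v$ as in Lemma \ref{L.theta}, consider
the holomorphic row vector
$$
\psi(t)=\bigl(t^iu(t)^jv(t)^{k-1-j}\bigr)_{i,j}
=\sum_{\nu\ge0}\psi_\nu\,(t-a)^\nu,\qquad\psi_\nu\in\C^N.
$$
For $|\zeta|\le2$, let $\Phi(\zeta)$ be the determinant obtained on replacing
the $l$-th row by $\psi(a+\zeta(t_l-a))$, for each $l\le M$. Expand $\Phi$
multilinearly in these $M$ rows. A term vanishes if the same $\psi_\nu$ occurs
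in it twice, so $\Phi$ vanishes at $\zeta=0$ to order at least
$0+1+\cdots+(M-1)$. By the Schwarz lemma,
$$
|\iota(W)|\prod_{l\le M}|v(t_l)|^{k-1}=|\Phi(1)|
\le2^{-M(M-1)/2}\max_{|\zeta|=2}|\Phi(\zeta)|.
$$
The entries of the first $M$ rows of $\Phi(\zeta)$ are at most $e^{c_7d+kR}$ in
absolute value, because $\Omega$ is bounded. So the last maximum is at most
$$
N!\,e^{M(c_7d+kR)}\prod_{l>M}\max(1,|t_l|)^d\max(1,|f(t_l)|)^k.
$$
For $l\le M$, the lower bound in Lemma \ref{L.theta} gives
$|v(t_l)|^{-1}\le e^R\max(1,|f(t_l)|)$. These three inequalities yield
\eqref{E.gain}.

\medskip

{\bf The product formula}. We apply the product formula to $W\ne0$, writing its
archimedean part as a product over all the embeddings of $L$ in $\C$. We use
\eqref{E.gain} for the $K$-embeddings, which make up a proportion $1/[K:\Q]$ of
them, and \eqref{E.trivial} everywhere else. Denoting by $\langle\cdot\rangle$
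the mean over the $K$-embeddings, we get
$$
\frac1{[K:\Q]}\Bigl\langle\frac{\log2}2\,M(M-1)-M(c_7d+2kR)\Bigr\rangle
\le\log N!+\sum_{t\in S}\bigl(d\,h(t)+k\,h(f(t))\bigr).
$$
By Lemma \ref{L.heights} the last sum is $\ll N(d+k)$. Since $M\le N$ and
$k=N/d$, it follows that
$$
\langle M\rangle^2\le\langle M^2\rangle
\ll\frac Rd\,N\langle M\rangle+\frac{N^2}d+N(d+\log N).
$$
The last term is at most $\eps^4N^2$ when $N$ is large in terms of $\eps$. So
\eqref{E.sizes} gives
$\langle M\rangle^2\ll\eps^2N\langle M\rangle+(\eps^2N)^2$, and therefore
$\langle M\rangle\ll\eps^2N$. \qed

\begin{remark}
The hypothesis that $\E$ is not isotrivial can be dropped from Theorem
\ref{T.main}. It was used only in Lemma \ref{L.heights}(i), where it is enough
that $\E$ be non-constant. If $\E$ is constant, then so is $\sigma$, because the
base is $\P_1$; then $T$ is empty and \eqref{E.S} already bounds $m$. (In
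\cite{DT} it is the hypothesis on $\F$ which is dropped.)

The two hypotheses cannot both be omitted, as the Kummer examples of \cite{CD}
show. Let $B$ be an elliptic curve and let $\X$ be the Kummer surface of
$B\times B$, with its two projections to $B/\{\pm1\}=\P_1$ and the sections
given by the diagonal. The torsion points give a dense set of finite orbits.
Here $\lambda|_{F_b}$ is the quotient map $B\to B/\{\pm1\}$, whose four branch
points lie under the singular fibers of $\lambda$. So the step which fails is
exactly Lemma \ref{L.branch}.
\end{remark}

\end{document}
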